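\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pf}{\mathcal{P}_f}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Displacement convexity without monotonicity]{Displacement convexity of entropy and Pr\'ekopa-Leindler inequalities on abelian groups, without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a coupling of any two finitely supported probability measures on an abelian group along which entropy is displacement convex for all translation equivariant operations at once, with a sharp remainder term. Earlier results, due to Gozlan, Roberto, Samson and Tetali on $\Z$ and to Slomka on $\Z^n$, require a monotone operation and have no remainder. We also remove the monotonicity assumption from the Four Functions Theorem of Halikias, Klartag and Slomka, on every second countable locally compact abelian group.
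\end{abstract}

\maketitle

\section*{Introduction}
This paper shows that the discrete forms of the Pr\'ekopa-Leindler Inequality, and the entropy inequality behind them, need no order structure. We begin by putting the known statements in a common form.

Let $G$ be an abelian group. To a map $\ph\colon G\to G$ we associate the operations
\begin{equation}\label{eq:T}
T_-(x,y)=x+\ph(y-x),\qquad T_+(x,y)=y-\ph(y-x).
\end{equation}
These are exactly the pairs of operations that are translation equivariant and preserve the sum:
\begin{equation}\label{eq:axioms}
T_\pm(x+a,y+a)=T_\pm(x,y)+a,\qquad T_-(x,y)+T_+(x,y)=x+y.
\end{equation}
A \emph{Four Functions Theorem} asserts that non-negative functions with
\begin{equation}\label{eq:hyp}
f(x)g(y)\leq h(T_-(x,y))\,k(T_+(x,y)),\qquad\forall x,y\in G,
\end{equation}
satisfy, for a Haar measure $m$ (the counting measure if $G$ is discrete),
\begin{equation}\label{eq:concl}
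\int f\,dm\int g\,dm\leq\int h\,dm\int k\,dm.
\end{equation}
On $\R^n$, the case $\ph(d)=d/2$, $h=k$ is the midpoint Pr\'ekopa-Leindler Inequality \cite{Pre,Lei}, and the case $\ph(d)=td$, $t\in[0,1]$, is due to Cordero-Erausquin and Maurey \cite{CM}. The choice $\ph(d)=d\wedge0$ gives the coordinatewise minimum and maximum, hence the theorem of Ahlswede and Daykin \cite{AD} on $\Z^n$ and that of Batty and Bollmann \cite{BB} on $\R^n$. On $\Z$, the choice $\ph(d)=\lfloor d/2\rfloor$ gives $T_-=\lfloor\frac{x+y}2\rfloor$, $T_+=\lceil\frac{x+y}2\rceil$ and the inequality of Klartag and Lehec \cite{KL}.

Gozlan, Roberto, Samson and Tetali derived the last result from a stronger, entropic one. Write $\Pf(G)$ for the set of finitely supported probability measures on $G$, $H(\nu|\mu)=\sum_x\nu(x)\log\frac{\nu(x)}{\mu(x)}$ for the relative entropy, and $T_\#\pi$ for the image of a measure $\pi$ under a map $T$.

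\begin{thm}[{Gozlan-Roberto-Samson-Tetali \cite[Theorem 8]{GRST}}]\label{thm:GRST}
Let $\ph(d)=\lfloor d/2\rfloor$, let $\pi$ be the monotone coupling of $\nu_0,\nu_1\in\Pf(\Z)$, and let $\nu_\pm={T_\pm}_\#\pi$. Then
\begin{equation}\label{eq:DC}
H(\nu_-|m)+H(\nu_+|m)\leq H(\nu_0|m)+H(\nu_1|m).
\end{equation}
\end{thm}

The main extensions obtained since then concern operations on $\Z^n$ that are \emph{monotone in the sense of Knothe}. This means that $\Z^n$ is written as a product of totally ordered groups, and that the $i$-th component of $T_-(x,y)$ depends only on the first $i$ components of $x$ and $y$ and is non-decreasing in $x_i$ and $y_i$.

\begin{thm}\label{thm:HKS}
Let $G=\Z^n$ and assume that $T_-$ is monotone in the sense of Knothe.
\begin{itemize}
\item[$(i)$] \emph{(Halikias-Klartag-Slomka \cite[Theorem 1.3]{HKS})} Condition \eqref{eq:hyp} implies \eqref{eq:concl}.
\item[$(ii)$] \emph{(Slomka \cite[Theorem 1.4]{Slo})} For all $\nu_0,\nu_1\in\Pf(\Z^n)$, Inequality \eqref{eq:DC} holds for the Knothe coupling attached to the decomposition and to the orders.
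\end{itemize}
\end{thm}

In \cite[Theorem 1.5]{HKS}, Item $(i)$ is extended to finitely generated abelian groups, for triangular operations whose components satisfy a combinatorial substitute for monotonicity called exclusivity. On $\R^n$, Madiman, Melbourne and Roberto \cite{MMR} recently proved analogues of \eqref{eq:DC} along the Brenier coupling, for the minimum and maximum and for some other coordinatewise means.

Two difficulties stand in the way of a general $\ph$. If the operation is not triangular, as may happen when $\frac{x+y}2$ is rounded to a nearest point of a Euclidean lattice, one cannot argue one coordinate at a time. Moreover, already on $\Z$, Inequality \eqref{eq:DC} can be false for the monotone coupling (Remark \ref{rem:example}).

Nevertheless, \emph{no assumption on $\ph$ is needed}. Our main result, Theorem \ref{thm:main}, states that any two measures $\nu_0,\nu_1\in\Pf(G)$ on any abelian group have a coupling $\pi$ such that, simultaneously for all maps $\ph\colon G\to G$,
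\[
H(\nu_-|m)+H(\nu_+|m)+H(\nu_0*\nu_1\,|\,\nu_-*\nu_+)\leq H(\nu_0|m)+H(\nu_1|m).
\]
Compared with Theorem \ref{thm:HKS}$(ii)$, the operation and the group are arbitrary, the coupling does not depend on the operation, and there is a non-negative remainder term. The coefficient of this term is optimal, already for the operations of Theorem \ref{thm:GRST}. On the functional side, Theorem \ref{thm:4FT} states that \eqref{eq:hyp} implies the pointwise inequality $f*g\leq h*k$, and hence \eqref{eq:concl}, for every $\ph$ and on every second countable locally compact abelian group. It contains all the instances of \eqref{eq:concl} quoted above.

Our starting point is an observation from \cite[Section 2]{HKS}: one may multiply Condition \eqref{eq:hyp} at $(x,y)$ by the same condition at $(z-y,z-x)$. In \cite{HKS} this is done once, and $f*g$ is then compared with $h*k$ by an induction that relies on exclusivity. We use instead that the product is again of the form \eqref{eq:hyp}, so that the best constant in \eqref{eq:concl} is at most its own square root. Self-improvement through convolution is familiar from Ball's inequality for Brascamp-Lieb constants (see \cite{BCCT}). Its entropic counterpart, conditioning two independent variables on their sum, is a standard tool of additive combinatorics (see \cite{GGMT}), and the measure-valued martingale that defines our coupling is in the spirit of the localization schemes of \cite{CE}.

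\bigskip

Section \ref{Sec1} contains the direct proof of the functional inequality and two consequences of Brunn-Minkowski type.

Section \ref{Sec2} constructs the coupling, proves the main theorem and applies it to abelian Cayley graphs. Since this coupling is not the monotone one, we end the section with a result containing Theorem \ref{thm:GRST} as stated: along the monotone coupling, the inequality holds for all convex entropies and any number of measures.

Section \ref{Sec3} gives curved versions for Gaussian measures on arbitrary lattices.

\section{The Four Functions Theorem on abelian groups}\label{Sec1}
\subsection{A proof by self-improvement}
In this section $G$ is a second countable locally compact abelian group, for instance $\R^n$, a torus or a countable discrete group. Its Haar measure $m$ is $\sigma$-finite, regular, and invariant under translations and under $x\mapsto-x$. We use the convention $0\cdot\infty=0$. For Borel functions $f,g\colon G\to[0,\infty]$ we set $f*g(z)=\int f(x)g(z-x)\,dm(x)$, so that $\int f*g\,dm=\int f\,dm\int g\,dm$ by Tonelli's theorem.

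\begin{thm}\label{thm:4FT}
Let $\ph\colon G\to G$ be any map, not necessarily measurable. If the Borel functions $f,g,h,k\colon G\to[0,\infty)$ satisfy \eqref{eq:hyp}, then
\begin{equation}\label{eq:conv}
f*g(z)\leq h*k(z),\qquad\forall z\in G.
\end{equation}
In particular \eqref{eq:concl} holds.
\end{thm}

Call a quadruple of Borel functions $G\to[0,\infty]$ \emph{admissible for $\ph$} if it satisfies \eqref{eq:hyp}. The next lemma is the computation of \cite{HKS} mentioned above, in a form that can be iterated.

\begin{lem}\label{lem:double}
Let $(f,g,h,k)$ be admissible for $\ph$ and let $z\in G$. Then the functions
\begin{align*}
f_z(x)&=f(x)g(z-x), & g_z(y)&=f(z-y)g(y),\\
h_z(x)&=h(x)k(z-x), & k_z(y)&=h(z-y)k(y)
\end{align*}
form a quadruple that is admissible for the same $\ph$. Moreover, $f_z$ and $g_z$ have integral $f*g(z)$, while $h_z$ and $k_z$ have integral $h*k(z)$.
\end{lem}

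\begin{proof}
Fix $x,y$ and put $t=\ph(y-x)$. Since $(z-x)-(z-y)=y-x$, Condition \eqref{eq:hyp} at $(x,y)$ and at $(z-y,z-x)$ reads
\[
f(x)g(y)\leq h(x+t)k(y-t),\qquad f(z-y)g(z-x)\leq h(z-y+t)k(z-x-t).
\]
The product of these inequalities is $f_z(x)g_z(y)\leq h_z(x+t)k_z(y-t)$. The values of the integrals follow from the invariance of $m$ under $y\mapsto z-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4FT}]
It is enough to prove \eqref{eq:concl}. Indeed, \eqref{eq:concl} for the quadruple of Lemma \ref{lem:double} is the square of \eqref{eq:conv}.

\medskip
\noindent\textbf{First case: $\ph$ takes finitely many values.} Here we allow the functions to take the value $\infty$. For $C\in(0,\infty)$, let $P(C)$ be the assertion that
\[
\int f\,dm\int g\,dm\leq C\int h\,dm\int k\,dm
\]
for all quadruples admissible for $\ph$. Every such quadruple satisfies
\[
f(x)g(y)\leq\sum_{t\in\ph(G)}h(x+t)k(y-t),
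\]
and integration in $x$ and $y$ gives $P(M)$, where $M$ is the cardinality of $\ph(G)$. Suppose that $P(C)$ holds. Applying it to $(f_z,g_z,h_z,k_z)$, we get $f*g(z)\leq\sqrt C\,h*k(z)$ for all $z$, and integration in $z$ gives $P(\sqrt C)$. Thus $P(M^{1/2^j})$ holds for all $j\geq 0$, and so does $P(1)$.

\medskip
\noindent\textbf{Second case: $\ph$ is arbitrary.} We may assume that $\int f\,dm\int g\,dm>0$. By Tonelli's theorem there is then a $d\in G$ such that $f(x)g(x+d)>0$ for all $x$ in a set of positive measure. For these $x$ we have $h(x+\ph(d))>0$ and $k(x+d-\ph(d))>0$. So the integrals of $h$ and $k$ are positive, and we may assume that both are finite.

By inner regularity of $m$, we may also assume that $f$ and $g$ are finite positive combinations of indicator functions of compact sets. They are then bounded and upper semicontinuous, and they vanish outside compact sets $A$ and $B$ respectively.

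Fix $\ep>0$. By the Vitali-Carath\'eodory theorem \cite[Theorem 2.25]{Rud}, an integrable real function has a lower semicontinuous majorant whose integral is arbitrarily close to its own. Adding a small multiple of a positive continuous integrable function, we obtain lower semicontinuous $h',k'\colon G\to(0,\infty]$ such that $h'>h$ and $k'>k$ everywhere, and
\[
\int h'\,dm\leq\int h\,dm+\ep,\qquad\int k'\,dm\leq\int k\,dm+\ep.
\]
The set
\[
O=\{(x,d,t)\in G^3: f(x)g(x+d)<h'(x+t)k'(x+d-t)\}
\]
is open, because the left side of the inequality is upper semicontinuous and the right side is lower semicontinuous. For every $d$, it contains the compact set $A\times\{d\}\times\{\ph(d)\}$ by \eqref{eq:hyp}. It therefore contains $A\times V_d\times\{\ph(d)\}$ for some open neighborhood $V_d$ of $d$.

Cover the compact set $B-A$ by $V_{d_1},\dots,V_{d_M}$. Put $\ph'(d)=\ph(d_i)$, where $i$ is the first index with $d\in V_{d_i}$, and $\ph'(d)=0$ if there is none. If $f(x)g(y)>0$, then $x\in A$ and $y-x\in B-A$, so $(x,y-x,\ph'(y-x))\in O$. Hence $(f,g,h',k')$ is admissible for $\ph'$, and the first case yields
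\[
\int f\,dm\int g\,dm\leq\left(\int h\,dm+\ep\right)\left(\int k\,dm+\ep\right).
\]
It remains to let $\ep\to0$.
\end{proof}

\subsection{From the Four Functions Theorem to Brunn-Minkowski inequalities}
The freedom in the choice of $\ph$ allows any translation equivariant rule for rounding midpoints. We write $|A|$ for the cardinality of $A$.

\begin{cor}\label{cor:BM}
Let $L\subset\R^n$ be a lattice and let $Q\subset\R^n$ satisfy $\frac12L\subset L+Q$. Then, for all finite sets $A,B\subset L$,
\[
|A|\,|B|\leq\left|L\cap\left(\frac{A+B}2-Q\right)\right|\,\left|L\cap\left(\frac{A+B}2+Q\right)\right|.
\]
\end{cor}

\begin{proof}
For $d\in L$, choose $\ph(d)\in L$ with $d/2-\ph(d)\in Q$. Then $T_\pm(x,y)\in\frac{x+y}2\pm Q$, and Theorem \ref{thm:4FT} applies on $L$ to the indicator functions of the four sets.
\end{proof}

For $L=\Z^n$ and $Q=[0,1)^n$ this is the multiplicative form, obtained in \cite[Section 4]{HKS}, of an inequality of Iglesias, Yepes Nicol\'as and Zvavitch \cite{INZ}. Here $Q$ may be the Voronoi cell of $L$, or any other set whose translates by $L$ cover $\R^n$.

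The second consequence compares a set with its centrally symmetric subsets.

\begin{cor}
Let $A,B\subset G$ be Borel sets. If $B$ contains a translate of $A\cap(s-A)$ for every $s\in G$, then $m(A)\leq m(B)$.
\end{cor}

\begin{proof}
Choose $\tau(s)$ with $(A\cap(s-A))+\tau(s)\subset B$ and set $\ph(d)=\tau(-d)$. If $x\in A$, $y\in-A$ and $s=x-y$, then $x$ and $-y$ both lie in $A\cap(s-A)$. Hence $T_-(x,y)\in B$ and $T_+(x,y)\in-B$. Apply Theorem \ref{thm:4FT} to $(\1_A,\1_{-A},\1_B,\1_{-B})$.
\end{proof}

\section{Displacement convexity of entropy on abelian groups}\label{Sec2}
From now on $G$ is an arbitrary abelian group and $m$ is the counting measure.

\subsection{Construction of the coupling}
For $a\in G$, consider the reflections
\[
r_a(x)=a-x,\qquad R_a(x,y)=(a-y,a-x).
\]
Let $\nu_0,\nu_1\in\Pf(G)$, let $X\sim\nu_0$ and $Y\sim\nu_1$ be independent, and let $\rho=\nu_0*\nu_1$ be the law of $X+Y$. For $z\in\supp\rho$, denote by $\nu_0^z$ and $\nu_1^z$ the conditional laws of $X$ and of $Y$ given $X+Y=z$:
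\[
\nu_0^z(x)=\frac{\nu_0(x)\nu_1(z-x)}{\rho(z)},\qquad\nu_1^z(y)=\frac{\nu_0(z-y)\nu_1(y)}{\rho(z)}.
\]
Sums over $z$ will always run over $\supp\rho$. For $i\in\{0,1\}$ we have
\begin{equation}\label{eq:basic}
\sum_z\rho(z)\nu_i^z=\nu_i,\qquad\supp\nu_i^z\subset\supp\nu_i,\qquad\nu_1^z={r_z}_\#\nu_0^z.
\end{equation}

Consider the Markov chain on $\Pf(G)^2$ that moves from any state $(\nu_0,\nu_1)$ to $(\nu_0^z,\nu_1^z)$, where $z$ is drawn from $\nu_0*\nu_1$. If $(\alpha_n,\beta_n)_{n\geq0}$ is this chain started at $(\nu_0,\nu_1)$, set
\[
\pi_n[\nu_0,\nu_1]=\E[\alpha_n\otimes\beta_n].
\]

\begin{lem}\label{lem:coupling}
The limit $\pi[\nu_0,\nu_1]=\lim_{n\to\infty}\pi_n[\nu_0,\nu_1]$ exists and is a coupling of $\nu_0$ and $\nu_1$. Moreover,
\begin{itemize}
\item[$(i)$] $\pi[\nu_0,\nu_1]=\sum_z\rho(z)\,\pi[\nu_0^z,\nu_1^z]$;
\item[$(ii)$] for each $z\in\supp\rho$, the measure $\pi[\nu_0^z,\nu_1^z]$ is invariant under $R_z$.
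\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:basic}, the sequences $\alpha_n(x)$ and $\beta_n(y)$ are martingales with values in $[0,1]$. In particular $\E\alpha_n=\nu_0$ and $\E\beta_n=\nu_1$, so $\pi_n[\nu_0,\nu_1]$ is a coupling of $\nu_0$ and $\nu_1$. Both martingales converge almost surely, so $\E[\alpha_n(x)\beta_n(y)]$ converges by dominated convergence. All these couplings live on the finite set $\supp\nu_0\times\supp\nu_1$, hence their limit is a coupling too.

Conditioning on the first step of the chain gives
\begin{equation}\label{eq:rec}
\pi_{n+1}[\nu_0,\nu_1]=\sum_z\rho(z)\,\pi_n[\nu_0^z,\nu_1^z],
\end{equation}
and $(i)$ follows in the limit.

For $(ii)$, we show by induction on $n$ that, for all $a\in G$ and all $\nu_0,\nu_1\in\Pf(G)$,
\begin{equation}\label{eq:sym}
{R_a}_\#\pi_n[\nu_0,\nu_1]=\pi_n[{r_a}_\#\nu_1,{r_a}_\#\nu_0].
\end{equation}
The variables $X'=a-Y$ and $Y'=a-X$ are independent, with laws ${r_a}_\#\nu_1$ and ${r_a}_\#\nu_0$. This is \eqref{eq:sym} for $n=0$. The event $\{X'+Y'=2a-z\}$ is the event $\{X+Y=z\}$, and the conditional laws of $X'$ and $Y'$ given this event are ${r_a}_\#\nu_1^z$ and ${r_a}_\#\nu_0^z$. So, if \eqref{eq:sym} holds at rank $n$, then \eqref{eq:rec} gives
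\begin{align*}
\pi_{n+1}[{r_a}_\#\nu_1,{r_a}_\#\nu_0]&=\sum_z\rho(z)\,\pi_n[{r_a}_\#\nu_1^z,{r_a}_\#\nu_0^z]\\
&=\sum_z\rho(z)\,{R_a}_\#\pi_n[\nu_0^z,\nu_1^z]={R_a}_\#\pi_{n+1}[\nu_0,\nu_1].
\end{align*}
Now apply \eqref{eq:sym} to the pair $(\nu_0^z,\nu_1^z)$ with $a=z$. Since $({r_z}_\#\nu_1^z,{r_z}_\#\nu_0^z)=(\nu_0^z,\nu_1^z)$, each $\pi_n[\nu_0^z,\nu_1^z]$ is invariant under $R_z$, and so is the limit.
\end{proof}

\subsection{The entropy inequality}
Note that no operation was involved in the construction above.

\begin{thm}[displacement convexity of entropy]\label{thm:main}
Let $G$ be an abelian group, let $\nu_0,\nu_1\in\Pf(G)$ and let $\pi=\pi[\nu_0,\nu_1]$. For every map $\ph\colon G\to G$, the measures $\nu_\pm={T_\pm}_\#\pi$, with $T_\pm$ as in \eqref{eq:T}, satisfy
\begin{equation}\label{eq:main}
H(\nu_-|m)+H(\nu_+|m)+H(\nu_0*\nu_1\,|\,\nu_-*\nu_+)\leq H(\nu_0|m)+H(\nu_1|m).
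\end{equation}
\end{thm}

We first record what the duality argument of \cite{GRST} gives in this setting. Because one coupling serves all operations, the hypothesis may mix several of them. The case $p=1$ is a transport proof of \eqref{eq:concl} on discrete groups.

\begin{cor}\label{cor:dual}
Let $\ph_1,\dots,\ph_p\colon G\to G$ be maps, with associated operations $T^j_\pm$, and let $\lambda_1,\dots,\lambda_p>0$ have sum $1$. If $f,g,h_j,k_j\colon G\to[0,\infty)$ satisfy
\[
f(x)g(y)\leq\prod_{j=1}^p\Big(h_j(T^j_-(x,y))\,k_j(T^j_+(x,y))\Big)^{\lambda_j},\qquad\forall x,y\in G,
\]
then $\sum f\sum g\leq\prod_{j=1}^p\left(\sum h_j\sum k_j\right)^{\lambda_j}$, all sums being over $G$.
\end{cor}

\begin{proof}
We may assume that $f$ and $g$ are finitely supported and non-zero. Let $\nu_0=f/\sum f$, $\nu_1=g/\sum g$, $\pi=\pi[\nu_0,\nu_1]$ and $\nu^j_\pm=(T^j_\pm)_\#\pi$. On $\supp\pi$ all the factors in the hypothesis are positive. Integrating its logarithm against $\pi$ and using \eqref{eq:main} for each $\ph_j$, we find
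\begin{align*}
\log\Big(\sum f\sum g\Big)&=\int\log f\,d\nu_0-H(\nu_0|m)+\int\log g\,d\nu_1-H(\nu_1|m)\\
&\leq\sum_j\lambda_j\Big(\int\log h_j\,d\nu^j_--H(\nu^j_-|m)+\int\log k_j\,d\nu^j_+-H(\nu^j_+|m)\Big).
\end{align*}
We conclude with Jensen's inequality in the form $\int\log h\,d\nu-H(\nu|m)\leq\log\sum h$.
\end{proof}

Theorem \ref{thm:main} will follow from an exact recursion for the deficit in \eqref{eq:DC}. Fix $\ph$ and define, for every pair $\nu_0,\nu_1\in\Pf(G)$,
\[
\Delta(\nu_0,\nu_1)=H(\nu_0|m)+H(\nu_1|m)-H(\nu_-|m)-H(\nu_+|m),\qquad\nu_\pm={T_\pm}_\#\pi[\nu_0,\nu_1].
\]

\begin{thm}\label{thm:identity}
For all $\nu_0,\nu_1\in\Pf(G)$ there is a coupling $\gamma$ of $\nu_-$ and $\nu_+$ whose image under addition is $\rho=\nu_0*\nu_1$, and for which
\begin{equation}\label{eq:identity}
\Delta(\nu_0,\nu_1)=H(\gamma\,|\,\nu_-\otimes\nu_+)+\frac12\sum_z\rho(z)\,\Delta(\nu_0^z,\nu_1^z).
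\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=\supp\nu_0$ and $B=\supp\nu_1$. Let $\Delta_*$ be the infimum of $\Delta(\alpha,\beta)$ over all probability measures $\alpha$ supported in $A$ and $\beta$ supported in $B$. Since $-\log|\supp\nu|\leq H(\nu|m)\leq0$ for all $\nu\in\Pf(G)$, we have
\[
\Delta_*\geq-\log(|A|\,|B|)>-\infty.
\]
By \eqref{eq:basic}, this class of pairs is stable under $(\alpha,\beta)\mapsto(\alpha^z,\beta^z)$. The relative entropy between two probability measures is non-negative, so \eqref{eq:identity} gives $\Delta(\alpha,\beta)\geq\Delta_*/2$ throughout the class. Thus $\Delta_*\geq\Delta_*/2$, that is, $\Delta_*\geq0$.

Using \eqref{eq:identity} once more, and then the fact that relative entropy does not increase when both measures are pushed forward by the same map (here addition), we obtain
\[
\Delta(\nu_0,\nu_1)\geq H(\gamma\,|\,\nu_-\otimes\nu_+)\geq H(\nu_0*\nu_1\,|\,\nu_-*\nu_+).\qedhere
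\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Set $\sigma_\pm^z={T_\pm}_\#\pi[\nu_0^z,\nu_1^z]$. By Lemma \ref{lem:coupling}$(i)$,
\begin{equation}\label{eq:mix}
\nu_\pm=\sum_z\rho(z)\,\sigma_\pm^z.
\end{equation}
For all $x,y,z\in G$,
\[
T_+(R_z(x,y))=z-x-\ph(y-x)=r_z(T_-(x,y)).
\]
Together with Lemma \ref{lem:coupling}$(ii)$, this shows that $\sigma_+^z={r_z}_\#\sigma_-^z$. We also have $\nu_1^z={r_z}_\#\nu_0^z$, and $r_z$ is a bijection. Therefore
\begin{equation}\label{eq:half}
\frac12\Delta(\nu_0^z,\nu_1^z)=H(\nu_0^z|m)-H(\sigma_-^z|m).
\end{equation}

Let $Z$ have law $\rho$, let $W$ have conditional law $\sigma_-^z$ given $Z=z$, and let $\gamma$ be the law of $(W,Z-W)$. Its image under addition is $\rho$. Given $Z=z$, the variable $Z-W$ has law $\sigma_+^z$, so $\gamma$ is a coupling of $\nu_-$ and $\nu_+$ by \eqref{eq:mix}.

The map $(u,v)\mapsto(u+v,u)$ is a bijection of $G^2$. The chain rule for entropy, applied to $\nu_0\otimes\nu_1$ and to $\gamma$, therefore gives
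\begin{align*}
H(\nu_0|m)+H(\nu_1|m)&=H(\rho|m)+\sum_z\rho(z)H(\nu_0^z|m),\\
H(\gamma|m\otimes m)&=H(\rho|m)+\sum_z\rho(z)H(\sigma_-^z|m).
\end{align*}
Subtracting and using \eqref{eq:half}, we get
\[
H(\nu_0|m)+H(\nu_1|m)-H(\gamma|m\otimes m)=\frac12\sum_z\rho(z)\,\Delta(\nu_0^z,\nu_1^z).
\]
Since $H(\gamma|m\otimes m)=H(\nu_-|m)+H(\nu_+|m)+H(\gamma\,|\,\nu_-\otimes\nu_+)$, this is \eqref{eq:identity}.
\end{proof}

\begin{rem}[sharpness]
Take $G=\Z$, $\ph(d)=\lfloor d/2\rfloor$, $\nu_0=\delta_0$ and $\nu_1$ uniform on $\{0,3\}$. There is only one coupling. The measures $\nu_-$, $\nu_+$ and $\nu_-*\nu_+$ are uniform on $\{0,1\}$, $\{0,2\}$ and $\{0,1,2,3\}$. So \eqref{eq:main} is an equality with remainder $\log2$, and the coefficient of the remainder cannot be increased.

Neither condition in \eqref{eq:axioms} can be dropped, whatever the coupling. Indeed, \eqref{eq:DC} fails for $(T_-,T_+)=(x,x)$ if $\nu_0$ is a Dirac mass and $\nu_1$ is not. It fails for $(T_-,T_+)=(x+y,0)$ if $\nu_0$ and $\nu_1$ are uniform on $\{0,1\}\subset\Z$.
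\end{rem}

\begin{rem}[the monotone coupling does not suffice]\label{rem:example}
Let $A=\{0,1,3\}\subset\Z$. The sum of $u,v\in A$ determines $\{u,v\}$, so there is a map $\ph$ with $\ph(-u-v)=-\min(u,v)$ for $u,v\in A$. Then
\[
T_-(u,-v)=\max(u-v,0),\qquad T_+(u,-v)=\min(u-v,0).
\]
Let $\nu_0$ and $\nu_1$ be uniform on $A$ and $-A$. Their monotone coupling is uniform on the points $(0,-3)$, $(1,-1)$, $(3,0)$. Each of its images $\nu_\pm$ charges only two points, so \eqref{eq:DC} fails. By contrast, Lemma \ref{lem:coupling}$(i)$ shows that $\pi[\nu_0,\nu_1]$ is uniform on the six points $(u,-v)$ with $u\neq v$.

This operation is not covered by \cite[Theorem 1.5]{HKS} either. Exclusivity would require a labelling $A=\{u,v,w\}$ with $T_-(w,-w)\notin\{T_-(u,-v),T_-(v,-u)\}$, whereas $T_-(w,-w)=0$ always lies in this set.

Even for $\ph(d)=\lfloor d/2\rfloor$, the remainder cannot be added along the monotone coupling. It would be infinite for $\nu_0$ and $\nu_1$ uniform on $\{0,2\}$ and $\{0,4\}$.
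\end{rem}

\subsection{From groups to Cayley graphs}
Let $G$ be generated by a finite symmetric set, and let $\dist$ be the distance in the corresponding Cayley graph. A \emph{midpoint} of $x$ and $y$ is a point $u$ such that
\[
\dist(x,u)+\dist(u,y)=\dist(x,y)\qquad\text{and}\qquad|\dist(x,u)-\dist(u,y)|\leq1.
\]
The midpoints form a finite non-empty set $M(x,y)$, and we denote by $\mathrm{mid}(x,y)$ the uniform probability measure on it. Ollivier and Villani \cite{OV} proved Brunn-Minkowski and entropy inequalities for these midpoints on the hypercube, with a positive curvature term. The flat versions hold on every abelian Cayley graph.

\begin{cor}
Let $\nu_0,\nu_1\in\Pf(G)$, $\pi=\pi[\nu_0,\nu_1]$ and $\nu_{1/2}=\sum_{x,y}\pi(x,y)\,\mathrm{mid}(x,y)$. Then
\[
2H(\nu_{1/2}|m)\leq H(\nu_0|m)+H(\nu_1|m).
\]
In particular, if $A,B\subset G$ are finite and $M=\bigcup_{x\in A,\,y\in B}M(x,y)$, then $|M|^2\geq|A|\,|B|$.
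\end{cor}

\begin{proof}
Choose $\ph$ at random, with $\ph(d)$ uniform on $M(0,d)$, independently for the finitely many $d\in\supp\nu_1-\supp\nu_0$, and $\ph=0$ elsewhere. Let $(x,y)\in\supp\pi$. Translations are isometries, so $T_-(x,y)$ has law $\mathrm{mid}(x,y)$. The map $r_{x+y}$ is an isometry exchanging $x$ and $y$, so $T_+(x,y)=r_{x+y}(T_-(x,y))$ has the same law. As $\pi$ does not depend on $\ph$, it follows that $\E\nu_-=\E\nu_+=\nu_{1/2}$. Take expectations in \eqref{eq:main} and use the convexity of $H(\cdot|m)$. For the last claim, take $\nu_0$ and $\nu_1$ uniform on $A$ and $B$, and note that $H(\nu_{1/2}|m)\geq-\log|M|$.
\end{proof}

We do not claim that $\pi[\nu_0,\nu_1]$ minimizes a transport cost. It does not even depend on the generating set.

\subsection{The monotone coupling on $\Z$: all convex entropies}
For monotone operations on $\Z$, Theorem \ref{thm:GRST} can be strengthened without changing the coupling. The monotone coupling of $\nu_1,\dots,\nu_N\in\Pf(\Z)$ is the image of the Lebesgue measure on $(0,1)$ under $q=(q_1,\dots,q_N)$, where $q_i$ is the quantile function of $\nu_i$. We order $\Z^N$ coordinatewise and write $e=(1,\dots,1)$.

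\begin{thm}\label{thm:monotone}
Let $S=(S_1,\dots,S_N)\colon\Z^N\to\Z^N$ be non-decreasing, with $S(x+e)=S(x)+e$ and $\sum_iS_i(x)=\sum_ix_i$ for all $x$. Let $\pi$ be the monotone coupling of $\nu_1,\dots,\nu_N\in\Pf(\Z)$ and let $\sigma_i={S_i}_\#\pi$. Then, for every convex $\Phi\colon[0,1]\to\R$ with $\Phi(0)=0$,
\begin{equation}\label{eq:Phi}
\sum_{i=1}^N\sum_{a\in\Z}\Phi(\sigma_i(a))\leq\sum_{i=1}^N\sum_{a\in\Z}\Phi(\nu_i(a)).
\end{equation}
\end{thm}

One may take for $S$ the increasing rearrangement of the coordinates, or
\[
S_i(x)=\left\lfloor\frac{x_1+\dots+x_N+i-1}N\right\rfloor.
\]
The latter choice, with $N=2$ and $\Phi(r)=r\log r$, is Theorem \ref{thm:GRST}. The first step of the proof adapts an argument of Crandall and Tartar \cite{CT}.

\begin{proof}
Let $x\leq y$ in $\Z^N$ and put $w=y\wedge(x+e)$. Then $S(x)\leq S(w)\leq S(y)\wedge(S(x)+e)$, and so
\begin{equation}\label{eq:hamming}
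|\{i:x_i\neq y_i\}|=\sum_i(w_i-x_i)=\sum_i(S_i(w)-S_i(x))\leq|\{i:S_i(x)\neq S_i(y)\}|.
\end{equation}
If a non-decreasing function $p\colon(0,1)\to\Z$ sends the Lebesgue measure to $\nu$, then $p^{-1}(\{a\})$ is an interval of length $\nu(a)$. Hence, for $s\in(0,1)$,
\[
\sum_a\max(\nu(a)-s,0)=\int_0^{1-s}\1_{\{p(u)=p(u+s)\}}\,du.
\]
Apply this formula to the functions $q_i$ and $S_i\circ q$, and use \eqref{eq:hamming} with $x=q(u)$ and $y=q(u+s)$. This proves \eqref{eq:Phi} for $\Phi(r)=\max(r-s,0)$. For linear $\Phi$, \eqref{eq:Phi} is an equality. Finally, \eqref{eq:Phi} involves $\Phi$ at finitely many points only. By linear interpolation, $\Phi$ agrees at these points with a finite sum $cr+\sum_lb_l\max(r-s_l,0)$, where $b_l\geq0$ and $s_l\in(0,1)$.
\end{proof}

\begin{rem}
Neither of these two extensions holds in the generality of Theorem \ref{thm:main}, for any choice of coupling. On $\Z^2$, take $T_-=x\wedge y$, $T_+=x\vee y$, $\nu_0$ uniform on $\{0,1\}^2$ and $\nu_1=\delta_{(0,1)}$. Then $\nu_-$ and $\nu_+$ are uniform on two points each, and for $\Phi(r)=-\min(r,1/4)$ the analogue of \eqref{eq:Phi} would read $-1\leq-5/4$.

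For three measures on $\Z$, the map $S(x)=(x_1+x_2-x_3,x_3,x_3)$ satisfies all the assumptions of Theorem \ref{thm:monotone} except monotonicity. If $\nu_1$ and $\nu_2$ are uniform on $\{0,1\}$ and $\nu_3=\delta_0$, every coupling gives $\sum_iH(\sigma_i|m)\geq-\log3>-\log4=\sum_iH(\nu_i|m)$.
\end{rem}

\section{Curvature terms for Gaussian measures on lattices}\label{Sec3}
As in \cite[Section 3]{GRST}, a change of reference measure produces a cost term. Here we may choose $\ph$ so as to make this cost as large as possible.

\begin{cor}\label{cor:curved}
Let $\mu$ be a probability measure with full support on a countable abelian group $G$. With the notation of Theorem \ref{thm:main},
\[
H(\nu_-|\mu)+H(\nu_+|\mu)+\int\log\frac{\mu(T_-(x,y))\,\mu(T_+(x,y))}{\mu(x)\,\mu(y)}\,d\pi(x,y)\leq H(\nu_0|\mu)+H(\nu_1|\mu).
\]
\end{cor}

\begin{proof}
Substitute $H(\nu|m)=H(\nu|\mu)+\int\log\mu\,d\nu$ in \eqref{eq:main} and drop the remainder.
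\end{proof}

Let $L\subset\R^n$ be a lattice of full rank. From here on $\|\cdot\|$ and $\dist$ are Euclidean, $R=\sup_{u\in\R^n}\dist(u,L)$ is the covering radius of $L$, and $W_2$ is the quadratic Wasserstein distance. For $x,y\in L$, set
\[
c_L(x,y)=\|x-y\|^2-4\dist\left(\frac{x+y}2,L\right)^2.
\]
This cost is non-negative, because $x\in L$ lies at distance $\|x-y\|/2$ from $\frac{x+y}2$.

\begin{cor}
Let $a\in\R^n$ and $s>0$, and let $\mu$ be the probability measure on $L$ proportional to $e^{-\|x-a\|^2/(2s^2)}$. For all $\nu_0,\nu_1\in\Pf(L)$,
\[
\int c_L\,d\pi[\nu_0,\nu_1]\leq4s^2\big(H(\nu_0|\mu)+H(\nu_1|\mu)\big).
\]
In particular, $W_2^2(\nu_0,\nu_1)\leq4s^2\big(H(\nu_0|\mu)+H(\nu_1|\mu)\big)+4R^2$.
\end{cor}

\begin{proof}
Let $\ph(d)$ be a point of $L$ nearest to $d/2$. Then $\|T_+(x,y)-T_-(x,y)\|=2\dist(\frac{x+y}2,L)$. Apply the identity
\[
\|u-a\|^2+\|v-a\|^2=2\left\|\frac{u+v}2-a\right\|^2+\frac12\|u-v\|^2
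\]
to $(x,y)$ and to $(T_-(x,y),T_+(x,y))$, which have the same sum. It shows that the integrand in Corollary \ref{cor:curved} equals $c_L(x,y)/(4s^2)$. The first claim follows since $H(\nu_\pm|\mu)\geq0$, and the second since $c_L(x,y)\geq\|x-y\|^2-4R^2$.
\end{proof}

For $L=\Z$, $a=0$ and $s=1/2$, this is the Gaussian example that closes \cite{GRST}. For a general lattice no basis has to be chosen, and the only loss with respect to the corresponding inequality on $\R^n$ is the term $4R^2$.

\end{document}
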